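# Mirror symmetry for Narasimhan–Ramanan branes over the whole elliptic locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Fourier–Mukai dual of the direct image of Higgs bundles along any connected étale cover of curves. The formula holds in every rank and degree, globally over the locus of integral spectral curves, with no restriction on their singularities. The dual functor is given by a square root of the dualizing sheaf of a normal Gorenstein Lagrangian correspondence. This determines the mirrors of the Narasimhan–Ramanan branes as sheaves. We also describe Arinkin's Poincaré sheaf at the sheaves coming from the normalization of an arbitrary integral planar curve.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a smooth projective curve of genus $g\ge2$, let $p:C\to X$ be a connected étale cover of degree $m$, and let $n=mr$. Direct image gives a map $\check p$ from rank $r$ Higgs bundles on $C$ to rank $n$ Higgs bundles on $X$. Its image supports the Narasimhan–Ramanan (BBB)-branes of [FGOP]. We compute their transforms under Arinkin's Fourier–Mukai equivalence [A2].

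### 1.1. Previous results

Franco, Gothen, Oliveira and Peón-Nieto [FGOP] treat Galois covers with $r=1$, in degree $0$. They work on one Hitchin fibre at a time, with nodal spectral curve. They find the support of the transform, and describe the transform itself after tensoring it with a non-invertible sheaf.

The strongest result I know is due to Franco, Hanson, Horn and Oliveira [FHHO, Theorem A and Corollary B]. For a partial normalization of an integral **nodal** curve, they compare the two Fourier–Mukai functors exactly, using parabolic modules, and express the answer through a spin structure. They announce applications to the nodal strata of the Hitchin base. Wen [W] uses their comparison over a nodal open subset of the endoscopic locus.

I know of no earlier comparison for general planar singularities.

### 1.2. New results

Let $B_X$ and $B_C$ be the Hitchin bases in ranks $n$ and $r$. Let $\zeta:B_C\to B_X$ be the norm of the characteristic polynomial. Let $B^{\rm ell}\subset B_X$ be the elliptic locus, where the spectral curve is integral, and put $A=\zeta^{-1}(B^{\rm ell})$. This is a dense open subset of $B_C$. For $a\in A$, the map $T^*C\to T^*X$ induces a finite birational map of spectral curves $f_a:C_a\to X_{\zeta(a)}$. Both curves may be singular.

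Let $\mathcal M_X^d$ and $\mathcal M_C^d$ be the stacks of degree $d$ Higgs bundles over $B^{\rm ell}$ and $A$. They are $\mathbb G_m$-gerbes over the symplectic moduli spaces $M_X^d$ and $M_C^d$.

Fix $K_X^{1/2}$, put $K_C^{1/2}=p^*K_X^{1/2}$, and write $\pi$ for spectral projections. Following [BNR], identify a spectral sheaf $G$ with the Higgs bundle $\pi_*G\otimes K_X^{(n-1)/2}$, and likewise on $C$ with $K_C^{(r-1)/2}$. This preserves degrees. For all $d,e$, Arinkin's sheaf gives an equivalence
$$\Theta_X:D(\mathcal M_X^d)_e\longrightarrow D(\mathcal M_X^e)_{-d},$$
and similarly $\Theta_C$. Here $D$ is the quasi-coherent derived category, and subscripts are $\mathbb G_m$-weights. For $d=e=0$ these are the usual transforms on moduli spaces.

Consider the stack of triples consisting of $(V',\varphi')\in\mathcal M_C^e$, $(V,\varphi)\in\mathcal M_X^e$, and an inclusion of Higgs sheaves
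$$V\subset p_*V'\otimes K_X^{(n-r)/2}.$$
A line bundle $G$ of degree $e$ on $X_{\zeta(a)}$ gives such a triple through $G\subset f_{a*}f_a^*G$. Let $\Lambda$ be the normalization of the closure of these triples. It has proper projections
$$\mathcal M_C^e\xleftarrow{\ \mu\ }\Lambda\xrightarrow{\ \rho\ }\mathcal M_X^e .$$

**Theorem 1.** *Let $p,r,d,e$ be arbitrary. Then $\Lambda$ is Gorenstein, and its coarse space is finite and birational over a Lagrangian subvariety of $(M_C^e,-\Omega_C)\times(M_X^e,\Omega_X)$. The line bundle $\mathcal S$ on $\Lambda$ given by (7.1) satisfies $\mathcal S^{2}\cong\omega_\Lambda$, and*
$$\Theta_X\circ R\check p_*\;\cong\;R\rho_*\big(\mathcal S\otimes L\mu^*\Theta_C(-)\big).$$

Now take $d=e=0$ and pass to coarse spaces. For $\xi\in\operatorname{Pic}^0(C)$, let $\check\xi$ be the flat line bundle on $\operatorname{Pic}^0(C)$ that restricts to $\xi$ on the Abel–Jacobi curve. Put $\mathcal W_\xi=\det^*\check\xi$ on $M_C^0$. Let $\Lambda_\xi$ be the preimage under $\mu$ of the Hitchin section $a\mapsto\pi^*\xi$. Put $g'=nr(g-1)+1$.

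**Theorem 2.**

1. *The scheme $\Lambda_\xi$ is a normal Gorenstein variety, and $\rho:\Lambda_\xi\to M_X^0$ is finite with Lagrangian image. The restriction $\mathcal S_\xi$ of $\mathcal S$ satisfies*
$$\Theta_X(\check p_*\mathcal W_\xi)\cong\rho_*\mathcal S_\xi[-g'],\qquad \mathcal S_\xi^2\cong\omega_{\Lambda_\xi}.$$
2. *Over the locus where $C_a$ is smooth, which is all of $A$ if $r=1$, the map $\Lambda_\xi\to A$ is flat with normal Gorenstein Fano fibres.*
3. *Suppose $p$ is Galois with group $\Gamma$, and let $\eta\in\operatorname{Pic}^0(X)$. Let $\mathscr L_\eta$ be the direct image in $M_X^0$ of the line bundle $(\operatorname{Nm}\circ\det)^*\check\eta$ on $M_C^0/\Gamma$. Then $\Theta_X(\mathscr L_\eta)[g']$ is a sheaf whose support has normalization $\Lambda_{p^*\eta}/\Gamma$. It is the direct image of a line bundle on this normalization, whose square is the dualizing sheaf up to a torsion line bundle.*

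For $r=1$ and $p$ Galois, $\check p_*\mathcal W_\xi$ and $\mathscr L_\eta$ are the rank $n$ and rank $1$ branes of [FGOP]. For $r=1$, the set $A$ accounts for every reduced spectral curve met by the branes. We make no claim outside the elliptic locus.

Both theorems follow from a general comparison for birational maps of planar curves, Theorem 4 below. For a single curve it gives the following.

**Corollary 3.** *Let $Z$ be an integral projective curve with arbitrary planar singularities. Let $f:Y\to Z$ be its normalization, and let $\ell$ be the length of $f_*\mathcal O_Y/\mathcal O_Z$. There is a Gorenstein variety $\Lambda$, finite and birational over the compactified Jacobian $\overline{\operatorname{Jac}}{}^0(Z)$, with these properties.*

1. *For every $F\in\operatorname{Pic}^{-\ell}(Y)$, the Poincaré sheaf at $f_*F$ is the direct image of a line bundle on $\Lambda$.*
2. *$\Lambda$ is an étale locally trivial bundle over $\operatorname{Pic}^0(Y)$. Its fibre has dimension $\ell$ and dualizing sheaf $\mathcal O(-2)$, with $\mathcal O(1)$ ample.*
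3. *If all branches of $Z$ are smooth, then $\Lambda$ is the normalization of $\overline{\operatorname{Jac}}{}^0(Z)$. In particular, this normalization is Gorenstein.*

The proof has two steps. On suitable curvilinear charts, the two Poincaré sheaves push forward to the same exterior power (§§3–4). This gives the comparison outside codimension two. We then show that the kernel of the dual functor is a Cohen–Macaulay sheaf, so the comparison extends (§5). The second step adapts Arinkin's method in [A2, §7].

## 2. The general comparison theorem

### 2.1. Results used

Let $B$ be a smooth connected variety. A *planar family* $Z\to B$ is a flat projective family of integral curves with planar singularities. Write $g_Z$ for the arithmetic genus, $Z^{\rm sm}$ for the smooth locus over $B$, and $\omega_Z$ for the relative dualizing sheaf.

Let $\mathcal M_Z^d$ be the stack of rank one torsion-free sheaves of degree $d$ on the fibres. Let $\mathcal J_Z^d$ be the open substack of line bundles. These are $\mathbb G_m$-gerbes over schemes $M_Z^d\supset J_Z^d$. Dimensions and dualizing sheaves of gerbes always mean those of their coarse spaces.

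We write $\sim$ for isomorphism up to a line bundle pulled back from $B$. CM means Cohen–Macaulay, and MCM means maximal Cohen–Macaulay.

From [AIK] and [AK] we use:

**(F0)** $M_Z^d\to B$ is proper and flat, with integral local complete intersection fibres of dimension $g_Z$. Each $\operatorname{Hilb}^k(Z_b)$ is irreducible of dimension $k$. For $k>2g_Z$, the map $\operatorname{Hilb}^k(Z/B)\to\mathcal M_Z^{-k}$, $D\mapsto I_D$, is smooth and surjective.

Put $\lambda(F)=\det R\Gamma(F)$. The formula $\lambda(F\otimes G)^{-1}$ defines a line bundle on the open part of $\mathcal M_Z^d\times_B\mathcal M_Z^e$ where $F$ or $G$ is invertible. Let $\mathcal Q_Z$ be its direct image to the whole product, and put
$$\mathcal P_Z=\mathcal Q_Z\otimes\lambda(F)\otimes\lambda(G)\otimes\lambda(\mathcal O_Z)^{-1}.$$
This is the Poincaré sheaf in the sign convention of [FGOP], dual to that of [A2]. Its weights are $(-e,-d)$. Both weights of $\mathcal Q_Z$ are $-(d+e+1-g_Z)$. We write $\mathcal P_Z(F,G)$ for the pullback along the map defined by families $F$ and $G$.

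From Arinkin [A1], [A2, Theorems A and C, Lemma 2.1, §6] we use:

**(F1)** $\mathcal P_Z$ and $\mathcal P_Z^\vee$ are coherent, symmetric, and flat over each factor with MCM fibres. They commute with base change in $B$.

**(F2)** For $L$ invertible,
$$\mathcal P_Z(F\otimes L,G)\sim\mathcal P_Z(F,G)\otimes\mathcal P_Z(L,G),\qquad \mathcal P_Z(F^\vee,G)\sim\mathcal P_Z(F,G)^\vee .$$
The relative dualizing sheaf $\varpi_Z$ of $M_Z^d/B$ is pulled back from $B$.

**(F3)** The kernels $\mathcal P_Z$ and $\mathcal P_Z^\vee\otimes\varpi_Z[g_Z]$ are inverse under convolution over $B$. We write $\Theta_Z$ for the equivalence with kernel $\mathcal P_Z$.

Arinkin works in degree zero, in families. The general case reduces to this étale locally on $B$: a section $s$ of $Z^{\rm sm}$ gives
$$\mathcal P_Z(F,G)\sim\mathcal P_Z(F(-ds),G(-es))\otimes F_s^{-e}\otimes G_s^{-d}.$$
The local isomorphisms in (F2) are unique up to units on $B$, so they glue up to a line bundle from $B$. For (F3) on gerbes, see also [MSY, §4].

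### 2.2. Statement

A finite scheme is *curvilinear* if its tangent spaces have dimension at most one. Let $f:Y\to Z$ be a finite morphism of planar families over $B$, birational on every fibre. It is an isomorphism over $Z^{\rm sm}$. Let $\delta(Y_b)$ be the difference between the arithmetic and geometric genera of $Y_b$. Assume:

**(H1)** The fibres of $f$ are curvilinear.

**(H2)** For every $j$, the set $\{b:\delta(Y_b)\ge j\}$ has codimension at least $j$ in $B$.

Both conditions hold if $Y/B$ is smooth. Condition (H1) also holds if $f$ is unramified.

Put $\ell=g_Z-g_Y$ and $\omega_f=\omega_Y\otimes f^*\omega_Z^{-1}$. Let $i:\mathcal M_Y^d\to\mathcal M_Z^{d+\ell}$ be the map $F\mapsto f_*F$.

Let $\mathcal H$ be the stack of pairs $(F',G\subset f_*F')$, where $F'\in\mathcal M_Y^e$ and the quotient $\mathcal C=f_*F'/G$ is flat of length $\ell$. It is a relative Quot scheme over $\mathcal M_Y^e$, hence a $\mathbb G_m$-gerbe over a space proper over $B$. The projections $\mu:\mathcal H\to\mathcal M_Y^e$ and $\rho:\mathcal H\to\mathcal M_Z^e$ preserve scalar automorphisms, so they are representable and proper.

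The inclusions $G\subset f_*f^*G$ define a section of $\rho$ over $\mathcal J_Z^e$. Let $\Lambda_0$ be its reduced closure. It is integral, and $\rho|_{\Lambda_0}$ is an isomorphism over $\mathcal J_Z^e$.

Let $\Lambda\to\Lambda_0$ be the $S_2$-hull, that is, the relative spectrum of the direct image of the structure sheaf of the CM locus. It is finite and birational, and its formation commutes with smooth base change. It is the normalization if $\Lambda_0$ is regular in codimension one. On $\Lambda$ put
$$\mathcal N=\lambda(G)\otimes\lambda(F')^{-1}\otimes\lambda(\mathcal O_Y)\otimes\lambda(\mathcal O_Z)^{-1}\sim(\det\mathcal C)^{-1}.$$

**Theorem 4.** *Assume (H1) and (H2).*

1. *On $\mathcal M_Y^d\times_B\mathcal M_Z^e$,*
$$(i\times1)^*\mathcal Q_Z\cong R(1\times\rho)_*(1\times\mu)^*\mathcal Q_Y, \tag{2.1}$$
*where $\mu,\rho$ are the projections from $\Lambda$. Consequently*
$$\Theta_Z\circ Ri_*\cong R\rho_*\big(\mathcal N\otimes L\mu^*\Theta_Y(-)\big).$$
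2. *$\Lambda$ is Gorenstein, and $\omega_\Lambda\sim\mathcal N^2\otimes\mathcal P_Y(\omega_f,F')$.*
3. *If $f_b$ is unramified for general $b$, then $\Lambda$ is normal.*
4. *If $Y/B$ is smooth, then $\rho$ is finite and $\Lambda$ is flat over $B$. Its fibre over $b$ is the stack $\Lambda$ attached to $f_b$.*

## 3. Exterior powers

We identify a sheaf on a finite $T$-scheme with its direct image to $T$. The first lemma is classical; compare [LT].

**Lemma 3.1.** *Let $E\to T$ be finite flat of degree $N$, with curvilinear fibres. Let $h:\operatorname{Hilb}^k(E/T)\to T$ be the projection, and let $D$ be the universal subscheme. Then $h$ is finite and flat, and is étale wherever $E/T$ is. For every line bundle $F$ on $E$, restriction gives an isomorphism*
$$\textstyle\bigwedge^kF\xrightarrow{\ \cong\ }h_*\det(F|_D).$$

*Proof.* Locally on $T=\operatorname{Spec}R$, we have $E=\operatorname{Spec}R[x]/(w)$ with $w$ monic, and $F$ is trivial. The Hilbert scheme parametrizes monic degree $k$ factors of $w$. It is therefore a base change of the finite free extension
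$$\mathbb C[x_1,\dots,x_N]^{S_N}\subset\mathbb C[x_1,\dots,x_N]^{S_k\times S_{N-k}},$$
which is étale where the $x_j$ are distinct.

Trivialize $\det\mathcal O_D$ by $1\wedge x\wedge\dots\wedge x^{k-1}$. For $0\le a_1<\dots<a_k<N$, the vector $x^{a_1}\wedge\dots\wedge x^{a_k}$ maps to $\det(x_j^{a_t})/\det(x_j^{t-1})$. These are the Schur polynomials in $x_1,\dots,x_k$ whose partitions fit in a $k\times(N-k)$ rectangle. They form a basis of the extension. ∎

The next lemma is a direct image form of the curvilinear description in [A2, §4.2]. Its point is that the right side is a vector bundle even when $F$ is not invertible.

**Lemma 3.2.** *Let $Z/B$ be a planar family, $L$ a line bundle on $Z$, and $T\to B$ a smooth morphism. Let $E\subset Z_T$ be a relative effective Cartier divisor with curvilinear fibres. Suppose $E$ lies in $Z^{\rm sm}$ over a dense open set $T^\circ$. Then on $\mathcal M_Z^d\times_BT$,*
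$$h_*\mathcal Q_Z(F,L\otimes I_D)\cong\textstyle\bigwedge^k\big((F\otimes L)|_E\big)\otimes\lambda(F\otimes L)^{-1}. \tag{3.1}$$
*Over $T^\circ$, this is the isomorphism given by Lemma 3.1 and the sequence*
$$0\to F\otimes L\otimes I_D\to F\otimes L\to(F\otimes L)|_D\to0. \tag{3.2}$$

*Proof.* A local equation of $E$ acts injectively on every fibre of $F$. Hence $(F\otimes L)|_E$ is flat over the base, and the right side of (3.1) is a vector bundle.

The scheme $\operatorname{Hilb}^k(E/T)$ is finite flat over a smooth scheme, so it is CM. By (F1), $\mathcal Q_Z(F,L\otimes I_D)$ is flat over it with MCM fibres. So this sheaf is MCM, and so is its finite direct image.

Consider the open set $(\mathcal J_Z^d\times_BT)\cup(\mathcal M_Z^d\times_BT^\circ)$. There $F$ is invertible near $E$, and one of $F$, $I_D$ is invertible. Thus (3.2) is exact, and
$$\mathcal Q_Z(F,L\otimes I_D)=\det\big((F\otimes L)|_D\big)\otimes\lambda(F\otimes L)^{-1}.$$
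Lemma 3.1 gives (3.1) on this open set. Its complement has codimension at least two and both sides are MCM, so the isomorphism extends. ∎

## 4. The comparison outside codimension two

This section uses (H1), but not (H2).

**Lemma 4.1.** *The coarse space of $\Lambda$ is finite over $M_Y^e\times_BM_Z^e$.*

*Proof.* The map is proper, so it suffices to show that $\Lambda_0$ has finite fibres. Over $\mathcal J_Z^e$, the sheaf $\mathcal C$ is supported on $Z\setminus Z^{\rm sm}$. By flatness, this holds over all of $\Lambda_0$.

The fibre over $(F',G)$ is thus a closed subset of $\mathbb P\operatorname{Hom}(G,f_*F')$ consisting of maps that do not vanish at a chosen smooth point of $Z_b$. This is the non-vanishing of one linear form. The fibre is projective and affine, hence finite. ∎

### 4.1. Charts

Choose $N\ge k>2g_Z$. After an étale base change, choose a line bundle $L$ on $Z$ of degree $e+k$.

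Let $T\subset\operatorname{Hilb}^N(Z/B)$ be the open set of Cartier divisors $E$ such that both $E$ and $E'=f^{-1}E$ are curvilinear. The divisor $E'$ also has degree $N$. Let $T^\circ$ be the set of reduced divisors in $Z^{\rm sm}$. It is dense in every fibre of $T$, by (F0). Put
$$H_Z=\operatorname{Hilb}^k(E/T),\qquad H_Y=\operatorname{Hilb}^k(E'/T).$$
We call the morphism
$$H_Z\to\mathcal M_Z^e,\qquad (D\subset E)\mapsto L\otimes I_D,$$
a *chart*. Let $U$ be the union of the images of all charts.

At a singular point $z\in Z_b$, call a line in the tangent plane *special* if it is the image of $df_y$ for some $y\in f_b^{-1}(z)$. There are finitely many special lines. Call a finite subscheme of $Z_b$ *good* if it is curvilinear and its tangent space at no singular point of $Z_b$ is a special line.

**Lemma 4.2.**

1. *The map $T\to B$ and all charts are smooth. In particular, $U$ is open.*
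2. *The subschemes that are not good have codimension at least two in every $\operatorname{Hilb}^k(Z_b)$.*
3. *The complement of $U$ has codimension at least two in every fibre $\mathcal M_{Z_b}^e$.*

*Proof.* (1) Consider $D\subset E$ over an Artinian local base, and a lift of $D$ to a thickening of that base. A local equation of $E$ lies in $I_D$, so it lifts to the ideal of the lifted subscheme. These lifted equations define a relative Cartier divisor. Thus $H_Z\to\operatorname{Hilb}^k(Z/B)$ is smooth, and the chart is smooth by (F0). Taking $D$ empty shows that $T\to B$ is smooth.

(2) The length $j$ punctual Hilbert scheme of the plane is irreducible of dimension $j-1$ [Br]. Curvilinear subschemes avoiding finitely many tangent directions form a nonempty open subset. Its complement has dimension at most $j-2$.

Stratify $\operatorname{Hilb}^k(Z_b)$ by the lengths $j_z>0$ at the singular points in the support. In each stratum, the subschemes that are not good have dimension at most
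$$\Big(k-\sum j_z\Big)+\sum(j_z-1)-1\le k-2.$$

(3) We show that every good $D$ lies in some $E\in T$, for some $N$. At a point of $D$ where $Z_b$ is smooth, let $s_z$ generate $I_{D,z}$. At a point of $D$ where $Z_b$ is singular, choose $s_z\in I_{D,z}$ such that $\ker ds_z$ is a non-special line. These equations define a curvilinear Cartier divisor $E\supset D$.

Its preimage is automatically curvilinear at smooth points of $Y_b$. At a singular point $y$, (H1) gives $df_y\ne0$. Hence $d(f^*s_z)_y\ne0$, and the preimage is curvilinear there too. Now apply (2) and (F0). ∎

By Lemmas 3.1 and 4.2, $H_Y$ and $H_Z$ are finite flat over the smooth scheme $T$, and étale over $T^\circ$. They are therefore CM and reduced, and their parts over $T^\circ$ are dense. Over $T^\circ$, the map $f$ identifies them.

**Lemma 4.3.** *This identification extends to a finite map $\phi:H_Y\to H_Z$, and*
$$H_Y\cong H_Z\times_{\mathcal M_Z^e}\Lambda_0 .$$
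*Under this isomorphism, $\mu$ sends $D'\subset E'$ to $f^*L\otimes I_{D'}$. In particular, over $U$, the stack $\Lambda_0$ is CM, equals $\Lambda$, and is finite over $U$.*

*Proof.* Locally on $T$, write $\mathcal O_E=\mathcal O_T[x]/(w)$. The characteristic polynomial of $x$ on $\mathcal O_{E'}$ equals $w$ over $T^\circ$, hence everywhere. For $D'\subset E'$, the characteristic polynomial $u$ of $x$ on $\mathcal O_{D'}$ therefore divides $w$. Define $\phi(D')$ to be $D=V(u)\subset E$.

These local definitions agree over $T^\circ$, so they glue. The resulting map is finite because $H_Y$ is finite over $T$.

By Cayley–Hamilton, $I_D$ maps into $f_*I_{D'}$. This map is injective on every fibre, so its cokernel is flat, of length $\ell$. Twisting by $L$ gives a finite morphism
$$H_Y\longrightarrow H_Z\times_{\mathcal M_Z^e}\mathcal H. \tag{4.1}$$

We claim that (4.1) is a monomorphism. Let $D_1',D_2'$ be two $S$-points with the same image. There is then an isomorphism $I_{D_1'}\cong I_{D_2'}$ compatible with the maps from $I_D$. It is the identity over $Z^{\rm sm}_S\setminus E$. This open set is schematically dense in $Y_S$, since $Y_S/S$ is flat with integral fibres. Hence the two ideals are equal.

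So (4.1) is a closed immersion. Both $H_Y$ and $H_Z\times_{\mathcal M_Z^e}\Lambda_0$ are reduced and are the closures of their parts over $T^\circ$. For the second space, this follows from smoothness of the chart. These parts coincide, which proves the lemma. ∎

### 4.2. The formula over $U$

**Proposition 4.4.** *Formula (2.1) holds on $\mathcal M_Y^d\times_BU$.*

*Proof.* Let $\mathcal A$ and $\mathcal A'$ be its left and right sides. Both are sheaves, since $\rho$ is finite over $U$. Where $G$ is invertible, the projection formula gives
$$\lambda(f_*F\otimes G)=\lambda(F\otimes f^*G),$$
and hence a canonical isomorphism $c:\mathcal A\to\mathcal A'$.

Pull both sheaves back to a chart, and push forward along the finite map $h:H_Z\to T$. Lemma 3.2 for $Z$, pulled back along $i$, gives
$$h_*\mathcal A\cong\textstyle\bigwedge^k\big((f_*F\otimes L)|_E\big)\otimes\lambda(f_*F\otimes L)^{-1}.$$
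Lemma 4.3 and Lemma 3.2 for $Y$ give
$$h_*\mathcal A'\cong\textstyle\bigwedge^k\big((F\otimes f^*L)|_{E'}\big)\otimes\lambda(F\otimes f^*L)^{-1}.$$
The projection formula identifies these two vector bundles.

Over $T^\circ$, this identification is $h_*c$, because $f_*$ takes the sequence (3.2) for $Y$ to the sequence (3.2) for $Z$. It is thus $h_*\mathcal O_{H_Z}$-linear over $T^\circ$. As both sheaves are vector bundles, it is $h_*\mathcal O_{H_Z}$-linear everywhere. We obtain an isomorphism $\mathcal A\cong\mathcal A'$ on the chart.

Neither sheaf has a nonzero local section that vanishes over $T^\circ$. So this isomorphism extends $c$, and is the only extension. The extensions therefore agree on overlaps of charts and descend to $U$. ∎

For a nodal curve, $U$ is everything: every rank one torsion-free sheaf has the form $L\otimes I_D$ with $D$ reduced. So Proposition 4.4 already gives a comparison for all partial normalizations of nodal curves, the setting of [FHHO].

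## 5. Proof of Theorem 4

Put $\chi=d+e+1-g_Y$. Let $\Phi$ be the transform with kernel $\mathcal Q_Y$ in the first variable, from $\mathcal M_Y^e\times_B\mathcal M_Z^e$ to $\mathcal M_Y^d\times_B\mathcal M_Z^e$. By (F3), it is an equivalence from weights $(\chi,-\chi)$ to weights $(-\chi,-\chi)$. The same holds over any open subset of the second factor. Define
$$\mathcal K=\Phi^{-1}\big((i\times1)^*\mathcal Q_Z\big)=R\mathrm{pr}_*\mathcal G\otimes\varpi_Y[g_Y].$$
Here
$$\mathcal G=\mathcal Q_Y(F,F')^\vee\otimes^L\mathcal Q_Z(f_*F,G)$$
lives on $\mathcal M_Y^d\times_B\mathcal M_Y^e\times_B\mathcal M_Z^e$, and $\mathrm{pr}$ forgets $F$. Since $\mathcal G$ has weight zero in $F$, we may treat $\mathrm{pr}$ as a proper flat morphism of relative dimension $g_Y$.

Both factors of $\mathcal G$ are flat over $\mathcal M_Y^d$, and $\mathcal G$ is their external product over $\mathcal M_Y^d$. So $\mathcal G$ is a sheaf, flat over $\mathcal M_Y^d$, whose fibres are external products of MCM sheaves. Hence $\mathcal G$ is MCM.

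The products here are Gorenstein. Write $\mathbb D=R\mathcal Hom(-,\mathcal O)$. Then $\mathbb D\mathcal G$ is a sheaf, and Grothendieck duality gives
$$\mathcal K\in D^{\le0},\qquad \mathbb D\mathcal K\cong R\mathrm{pr}_*\mathbb D\mathcal G\in D^{\le g_Y}. \tag{5.1}$$

**Lemma 5.1.** *For every $b\in B$ and $G\in\mathcal M_{Z_b}^e$, the closed set*
$$\Sigma=\{F'\in M_{Y_b}^e:(F',G)\in\operatorname{Supp}\mathcal K\}$$
*has dimension at most $\delta(Y_b)$.*

*Proof.* Let $F'\in\Sigma$. By base change, the complex
$$\mathcal G_0=\mathcal P_Y(-,F')^\vee\otimes^LLi^*\mathcal P_Z(-,G)$$
on $M_{Y_b}^d$ has a nonzero hypercohomology group $W$. It is finite-dimensional.

The group $J=J_{Z_b}^0$ acts on $M_{Y_b}^d$ through $f^*$, and $i$ is equivariant. By (F2), the pullback of $\mathcal G_0$ under the action is $\mathcal L\boxtimes\mathcal G_0$, where $\mathcal L$ is the line bundle on $J$ with fibres
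$$\mathcal L_L=\mathcal P_Y(f^*L,F')^{-1}\otimes\mathcal P_Z(L,G).$$
The map $(L,F)\mapsto(L,f^*L\otimes F)$ is an automorphism over $J$. Pushing forward to $J$ therefore gives $\mathcal L\otimes W\cong\mathcal O_J\otimes W$. Taking determinants shows that $\mathcal L$ is torsion.

Fix $z_0\in Z_b^{\rm sm}$, and pull $\mathcal L$ back along $Z_b^{\rm sm}\to J$, $z\mapsto\mathcal O(z_0-z)$. The determinant formula for $\mathcal P$ gives $G\otimes F'^{-1}$, restricted to $Z_b^{\rm sm}$. Thus all members of $\Sigma$ have the same class in $\operatorname{Pic}(Z_b^{\rm sm})\otimes\mathbb Q$.

Let $\widetilde Y$ be the normalization of $Y_b$. Only countably many elements of $\operatorname{Pic}^0(\widetilde Y)$ become torsion on $Z_b^{\rm sm}$. So for any $F''\in M_{Y_b}^e$, the set
$$\{L\in J_{Y_b}^0:L\otimes F''\in\Sigma\}$$
has countable image in $\operatorname{Pic}^0(\widetilde Y)$. The image is constructible, hence finite. The set therefore has dimension at most $\delta(Y_b)$.

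It follows that $\{(L,F''):L\otimes F''\in\Sigma\}$ has dimension at most $g_Y+\delta(Y_b)$. This space is isomorphic to $J_{Y_b}^0\times\Sigma$, which proves the lemma. ∎

### Proof of (1)

Stratify $B$ by $\delta(Y_b)$. By Lemma 5.1 and (H2),
$$\dim\operatorname{Supp}\mathcal K\le\dim B+g_Z. \tag{5.2}$$
Using Lemma 4.2(3) as well,
$$\dim\{(F',G)\in\operatorname{Supp}\mathcal K:G\notin U\}\le\dim B+g_Z-2. \tag{5.3}$$

If a bounded coherent complex in $D^{\le a}$ has support of codimension at least $c$, then its dual lies in $D^{\ge c-a}$. By (5.2), we may apply this with $c=g_Y$ to both complexes in (5.1). We find that $\mathcal K$ and $(\mathbb D\mathcal K)[g_Y]$ are sheaves. Thus $\mathcal K$ is a CM sheaf of pure dimension $\dim B+g_Z$.

Let $\iota=(\mu,\rho):\Lambda\to\mathcal M_Y^e\times_B\mathcal M_Z^e$. Trivialize the two gerbes étale locally on $B$. Then $\iota$ becomes a $\mathbb G_m$-torsor over the coarse space of $\Lambda$, followed by the finite map of Lemma 4.1. So $\iota_*\mathcal O_\Lambda$ is a direct sum of sheaves of weights $(j,-j)$. Each is, étale locally on $B$, the finite direct image of a line bundle on that coarse space.

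Let $\mathcal K'$ be the summand with $j=\chi$. Pushing forward along a gerbe kills nonzero weights, so the projection formula gives
$$\Phi(\mathcal K')\cong R(1\times\rho)_*(1\times\mu)^*\mathcal Q_Y.$$
By Proposition 4.4, $\mathcal K\cong\mathcal K'$ over $U$.

By purity and (5.3), the support of $\mathcal K$ is the closure of its part over $U$. It therefore equals $\iota(\Lambda)$. By (5.3) and Lemma 4.1,
$$\operatorname{codim}_\Lambda(\Lambda\setminus\rho^{-1}U)\ge2. \tag{5.4}$$

Now $\mathcal K$ is CM and $\Lambda$ is $S_2$. So both $\mathcal K$ and $\mathcal K'$ are the direct images of their restrictions over $U$. Hence
$$\mathcal K\cong\mathcal K'.$$
This shows that $\Lambda$ is CM. Applying $\Phi$ gives (2.1).

In terms of $\mathcal P$, formula (2.1) reads
$$\mathcal P_Z(f_*F,G)\cong R\rho_*\big(\mathcal N\otimes\mathcal P_Y(F,F')\big). \tag{5.5}$$
By (F1), these pullbacks agree with the derived ones. The isomorphism of functors follows by base change and the projection formula.

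### Proof of (2)

Work first over $U$, where $\rho$ is finite. Duality for $f$ gives $f_*\omega_Y=(f_*\mathcal O_Y)^\vee\otimes\omega_Z$. By (F2),
$$\mathcal P_Z(f_*\omega_Y,G)\sim\mathcal P_Z(f_*\mathcal O_Y,G)^\vee\otimes\mathcal P_Z(\omega_Z,G).$$
Apply (5.5) with $F=\omega_Y$ and with $F=\mathcal O_Y$. Finite duality for $\rho$, together with $\omega_U\sim\mathcal O_U$, yields
$$\rho_*\big(\mathcal N\otimes\mathcal P_Y(\omega_Y,F')\big)\sim\rho_*\big(\omega_\Lambda\otimes\mathcal N^{-1}\otimes\mathcal P_Z(\omega_Z,G)\big).$$
Both sides are torsion-free and $\rho$ is birational, so the isomorphism is $\rho_*\mathcal O_\Lambda$-linear. Hence, over $U$,
$$\omega_\Lambda\sim\mathcal N^2\otimes\mathcal P_Y(\omega_Y,F')\otimes\mathcal P_Z(\omega_Z,G)^{-1}.$$
Both sides are $S_2$ on $\Lambda$, so this holds everywhere by (5.4). Thus $\Lambda$ is Gorenstein.

It remains to show that $\mathcal P_Z(\omega_Z,G)\sim\mathcal P_Y(f^*\omega_Z,F')$. By the determinant formula, this is equivalent to
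$$\det(\mathcal C\otimes\omega_Z)\sim\det\mathcal C.$$
The sheaf $\mathcal C$ is supported on $Z\setminus Z^{\rm sm}$, which is finite over $B$. Locally on $B$, trivialize $\omega_Z$ near this set. This identifies the two determinants.

Changing the trivialization by a unit $v$ multiplies the identification by $\det(v\mid\mathcal C)$. On the dense open set $\mathcal J_Z^e$, and therefore on all of $\Lambda$, this function equals $\det(v\mid f_*\mathcal O_Y/\mathcal O_Z)$. So the transition functions come from $B$, as required.

### Proof of (3)

By (5.4) and Lemma 4.3, it suffices to show that each $H_Y$ is regular in codimension one. It is smooth over a point $E\in T$ in two cases:

- $E'$ is reduced. Then $H_Y\to T$ is étale there.
- $E\subset Z^{\rm sm}$. This part of $H_Y$ is open in $\operatorname{Sym}^k(Z^{\rm sm}/B)\times_B\operatorname{Sym}^{N-k}(Z^{\rm sm}/B)$.

We show that the remaining points have codimension at least two in $T$. By (H2) and the hypothesis, there is a dense open set $B'\subset B$ over which $Y$ is smooth and $f$ is unramified. The divisors meeting a singular point have codimension at least one in each fibre of $T$. So those over $B\setminus B'$ have codimension at least two in $T$.

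Let $b\in B'$ and let $E\in T_b$ be good. At a singular point of $Z_b$, the equation of $E$ is transverse to every branch, so $E'$ is reduced above that point. Hence a remaining divisor is either not good, or both meets a singular point and is non-reduced at a smooth point. Both loci have codimension at least two in $T_b$, by the count in Lemma 4.2(2).

Since $H_Y\to T$ is finite flat, this proves (3).

### Proof of (4)

If $Y/B$ is smooth, Lemma 5.1 shows that $\operatorname{Supp}\mathcal K=\iota(\Lambda)$ is finite over $M_Z^e$. By Lemma 4.1, $\rho$ is finite. So the fibres of $\Lambda\to B$ have dimension $g_Z$. Since $\Lambda$ is CM and $B$ is smooth, this map is flat with CM fibres.

The charts restrict to charts for $f_b$. By Lemma 4.3, the fibre $\Lambda_b$ and the stack attached to $f_b$ agree over $U_b$. Both are CM of pure dimension $g_Z$ and finite over $\mathcal M_{Z_b}^e$. By Lemma 4.2(3), their structure sheaves are the direct images of their restrictions over $U_b$. So they agree everywhere. ∎

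## 6. The fibres of $\mu$

In this section $e=0$, and $\Lambda$ denotes the coarse space.

**Proposition 6.1.** *Let $\sigma:B\to J_Y^0$ be a section, and put $\Lambda_\sigma=\mu^{-1}(\sigma(B))$. Then $\Lambda_\sigma$ is integral and Gorenstein, of dimension $\dim B+\ell$. It is normal if $\Lambda$ is, and flat over $B$ if $\Lambda$ is. The line bundles $G$ with $f^*G\cong\sigma(b)$ form a dense open subset. Moreover,*
$$L\mu^*\mathcal O_{\sigma(B)}\cong\mathcal O_{\Lambda_\sigma},\qquad\omega_{\Lambda_\sigma}\sim\omega_\Lambda|_{\Lambda_\sigma}.$$

*Proof.* The smooth group scheme $J_Z^0$ acts by tensor product on the coarse space of $\Lambda_0$, and hence on $\Lambda$. The action gives a Cartesian square
$$\begin{array}{ccc}J_Z^0\times_B\Lambda_\sigma&\longrightarrow&\Lambda\\ \downarrow&&\downarrow{\scriptstyle\mu}\\ J_Z^0&\longrightarrow&M_Y^0 ,\end{array} \tag{6.1}$$
whose bottom map is $L\mapsto f^*L\otimes\sigma$.

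The homomorphism $f^*:J_Z^0\to J_Y^0$ is smooth and surjective. Its fibrewise kernel $H^0(f_*\mathcal O_{Y_b}^\times/\mathcal O_{Z_b}^\times)$ is connected of dimension $\ell$. So the top map is smooth of relative dimension $\ell$.

This gives the dimension of $\Lambda_\sigma$ and the density of $\Lambda_\sigma\cap J_Z^0$. It also transfers reducedness, the Gorenstein property, normality and flatness from $\Lambda$. The dense open set is smooth over $B$ with connected fibres, so $\Lambda_\sigma$ is irreducible.

The section is regularly embedded in $M_Y^0$ with codimension $g_Y$. Its preimage has the same codimension in the CM scheme $\Lambda$. Its local equations therefore pull back to a regular sequence, which gives the first formula. The second follows by adjunction, since the normal bundle comes from $B$. ∎

**Proof of Corollary 3.** Take $B$ to be a point. Conditions (H1) and (H2) hold since $Y$ is smooth. By Theorem 4, $\Lambda$ is Gorenstein and $\rho$ is finite and birational. Statement (1) is (5.5).

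The square (6.1) shows that $\mu$ is étale locally trivial. On a fibre, $F'$ is fixed, so the dualizing sheaf is $(\det\mathcal C)^{-2}$. The quotients $f_*F'\to\mathcal C$ have length $\ell$ and are supported at the singular points. They therefore factor through one fixed finite-dimensional quotient of $f_*F'$. Thus $\det\mathcal C$ is the pullback of the Plücker bundle under a finite map to a Grassmannian, and is ample. This proves (2).

If the branches of $Z$ are smooth, then $f$ is unramified, and (3) follows from Theorem 4(3). ∎

## 7. Higgs bundles

### 7.1. The hypotheses

Let $q:T^*C\to T^*X$ be the finite étale map induced by $p$. As divisors, $X_{\zeta(a)}=q_*C_a$. The map $\zeta$ is homogeneous for positive weights and $\zeta^{-1}(0)=\{0\}$, so $\zeta$ is finite.

We check that $A$ is nonempty. The canonical system of $C$ separates the points $c_1,\dots,c_m$ over a general $x\in X$. Otherwise $C$ would be hyperelliptic and $p$ would factor through $\mathbb P^1$. So for a general $\theta\in H^0(K_C)$, the values $\theta(c_j)^r\in K_{X,x}^r$ are distinct and nonzero. The spectral curve $t^r=\theta^r$ then has $n$ distinct image points over $x$. Hence $X_{\zeta(a)}$ is reduced for general $a$. It is also irreducible, because the general $C_a$ is.

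Let $Y,Z\to A$ be the families with fibres $C_a$ and $X_{\zeta(a)}$. For $a\in A$, the divisor $q_*C_a$ is prime. So $C_a$ is integral and maps birationally onto it. Thus $q$ induces a finite, unramified, fibrewise birational morphism $f:Y\to Z$ of planar families, and (H1) holds. We have
$$g_Y=\dim A=nr(g-1)+1,\qquad g_Z=n^2(g-1)+1,\qquad\ell=n(n-r)(g-1).$$

Condition (H2) is the known $\delta$-regularity of the Hitchin system [N]. Here is the standard reason. The normal bundle of $C_a$ in $T^*C$ is $\omega_{C_a}$. At a general point of a family of constant geometric genus, the tangent vectors satisfy the adjoint conditions [DH]. They are therefore regular forms on the normalization of $C_a$. So the family has dimension at most $g_Y-\delta(C_a)$.

Theorem 4 now applies with $B=A$, and $\Lambda$ is normal. By the spectral correspondence, it is the stack $\Lambda$ of §1.2. We have $\mathcal M_Y^e=\mathcal M_C^e$ and $\mathcal M_Z^e=\mathcal M_X^e\times_{B^{\rm ell}}A$. The map $\rho$ of §1.2 is the map of Theorem 4, followed by the finite projection $\mathcal M_Z^e\to\mathcal M_X^e$.

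### 7.2. Proof of Theorem 1

Let $\epsilon$ be the pullback of $K_X^{(n-r)/2}$ to $Y$. It has degree $\ell$. The sheaves $\omega_Y$ and $\omega_Z$ are the pullbacks of $K_X^r$ and $K_X^n$, so $\omega_f\cong\epsilon^{-2}$. Define
$$\mathcal S=\mathcal N\otimes\mathcal P_Y(\epsilon^{-1},F'). \tag{7.1}$$
Its weight is $-\ell+\ell=0$, so it descends to the coarse space.

Since $A$ is open in an affine space, $\operatorname{Pic}A=0$, and $\sim$ means $\cong$. Theorem 4(2) and (F2) give $\mathcal S^2\cong\omega_\Lambda$.

On spectral sheaves, $\check p$ is the map $F\mapsto f_*(F\otimes\epsilon^{-1})$, followed by the projection $\mathcal M_Z^d\to\mathcal M_X^d$. By (5.5) and (F2),
$$\mathcal P_Z\big(f_*(F\otimes\epsilon^{-1}),G\big)\cong R\rho_*\big(\mathcal S\otimes\mathcal P_Y(F,F')\big).$$
Relative integral transforms commute with direct image along the base change $A\to B^{\rm ell}$. This proves the isomorphism of functors.

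By Lemma 4.1, the coarse space of $\Lambda$ is finite over $M_C^e\times M_X^e$. The map is injective on the dense open set $J_Z^e$. Its image has dimension $g_Y+g_Z$, which is half the dimension of the product. It remains to prove isotropy.

Write $\Omega_X=d\vartheta_X$, where the Liouville form $\vartheta_X$ pairs the Higgs field with the Kodaira–Spencer class of the underlying bundle. Define $\vartheta_C$ in the same way. We show that
$$\rho^*\vartheta_X=\mu^*\vartheta_C\quad\text{on }J_Z^e. \tag{7.2}$$
The calculation is the usual separation of variables; compare [Hu].

Fix a line bundle $L_0$ on $X$ with $k=n\deg L_0-e\ge g_Z$. Consider tuples $(a;y_1,\dots,y_k)$ with $y_j\in C_a$, such that the images $x_j\in X$ are distinct and $Z_a\to X$ is étale over them. The line bundles
$$G=\pi^*L_0\Big(-\sum f(y_j)\Big)$$
define a dominant map from this parameter space to $J_Z^e$. It suffices to check (7.2) after pulling back.

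The vector bundle $V$ attached to $G$ is a subsheaf of the constant bundle
$$V_0=L_0\otimes K_X^{(n-1)/2}\otimes\bigoplus_{s=0}^{n-1}K_X^{-s}.$$
Choose a local coordinate $x$ near $x_j$. Let $t_j(x)\,dx$ be the eigenvalue of $\varphi$ passing through $f(y_j)$, and let $\Pi$ be its eigenprojector on $V_0$. Near $x_j$ we have $V=\tau V_0$, where
$$\tau=1-\Pi+(x-x_j)\Pi.$$

Let a dot denote differentiation in the parameters. The Kodaira–Spencer class is represented by the cocycles $\dot\tau\tau^{-1}$ around the points $x_j$, and
$$\dot\tau=-\dot x_j\Pi+(x-x_j-1)\dot\Pi.$$
Both $\varphi$ and $\tau$ commute with $\Pi$, while $\dot\Pi$ is off-diagonal with respect to $\Pi$. Hence
$$\operatorname{Res}_{x_j}\operatorname{tr}(\varphi\,\dot\tau\tau^{-1})=-t_j(x_j)\,\dot x_j.$$
So $\vartheta_X$ pulls back to $\sum_jt_j(x_j)\,dx_j$, up to a universal constant fixed by the convention for Serre duality.

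The same calculation applies on $C$ to $f^*G$, which is the pullback of $L_0$ twisted by $-\sum y_j$. In the coordinates $p^*x$ it gives the same expression. This proves (7.2) and Theorem 1. ∎

### 7.3. Proof of Theorem 2

(1) Write $\xi=\mathcal O_C(\sum n_jc_j)$, and let $\sigma$ be the section $a\mapsto\pi^*\xi$. If $V'$ is the bundle attached to $F$, the determinant formula gives
$$\mathcal P_Y(F,\pi^*\xi)^{-1}\cong\bigotimes_j(\det V'_{c_j})^{n_j}\cong\mathcal W_\xi .$$
By (F3), $\Theta_C^{-1}(\mathcal O_{\sigma(A)})\cong\mathcal W_\xi[g']$. Thus $\Theta_C(\mathcal W_\xi)\cong\mathcal O_{\sigma(A)}[-g']$.

The map $\check p$ is finite, since $\zeta$ is finite and $i$ is proper and injective. Theorem 1 and Proposition 6.1 now give both formulas, and show that $\Lambda_\xi$ is a normal Gorenstein variety.

Lemma 4.1 and finiteness of $\zeta$ show that $\Lambda_\xi\to M_X^0$ is finite. Its image has dimension $\dim A+\ell=g_Z$. The underlying vector bundle is constant along $\sigma$, so $\sigma^*\vartheta_C=0$. By (7.2), $\vartheta_X$ vanishes on the dense open set $\Lambda_\xi\cap J_Z^0$. So the image is Lagrangian.

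(2) Flatness follows from Theorem 4(4) and Proposition 6.1. Each $f_a$ is unramified, so the fibres are normal Gorenstein Fano varieties by Corollary 3.

(3) The group $\Gamma$ acts freely on $A$, since a nontrivial stabilizer of $a$ would prevent $f_a$ from being birational. The map $A/\Gamma\to B^{\rm ell}$ is finite. It is also injective, because $\Gamma$ permutes the components of $q^{-1}(X_{\zeta(a)})$ transitively.

The map $f:Y\to Z$, the line bundle $\epsilon$, and the section defined by $\eta$ all descend to $A/\Gamma$. Conditions (H1) and (H2) still hold there. The determinant calculation in (1), now carried out on $X$, shows that $\mathcal P_Y(-,\pi^*p^*\eta)^{-1}\sim(\operatorname{Nm}\circ\det)^*\check\eta$ over $A/\Gamma$.

Repeating the proofs of Theorem 1 and of (1) over this base gives
$$\Theta_X(\mathscr L_\eta)\cong\rho_*\mathcal S'[-g'],$$
where $\mathcal S'$ is a line bundle on $\Lambda_{p^*\eta}/\Gamma$ with $\mathcal S'^2\sim\omega$. Since $\operatorname{Pic}A=0$, the norm shows that $\operatorname{Pic}(A/\Gamma)$ is killed by $m$. So $\mathcal S'^2\otimes\omega^{-1}$ is torsion.

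Finally, $\Lambda_{p^*\eta}/\Gamma$ is normal. Its map to $M_X^0$ is finite, and is injective on the dense open set of line bundles. It is therefore the normalization of its image. ∎
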